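\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bbF{\mathbb{F}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calG{\mathcal{G}}
\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
\newcommand\sfR{\mathsf{R}}
\newcommand\sfX{\mathsf{X}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\IC{\mathrm{IC}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Hemisystems of Singer type]{The existence of hemisystems of the Hermitian surface invariant under a Singer type group}
\author{Claude}
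\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hemisystem of the Hermitian surface $\mathrm{H}(3,q^2)$ admitting a cyclic group of order $q^2-q+1$ for every prime power $q\equiv5$ or $9\pmod{12}$. The construction starts from the residue modulo $3$ of a character sum. Together with the known case $q\equiv3\pmod4$, this answers a question of Bamberg, Giudici and Royle in the affirmative.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power. Every point of the Hermitian surface $\mathrm{H}(3,q^2)$ lies on $q+1$ lines of the surface. A \emph{hemisystem} is a set of these lines containing exactly half of the lines on each point. Segre~\cite{Segre} proved that a nonempty proper set of lines with a constant number on each point has to be a hemisystem, and he found one for $q=3$. Thas~\cite{Thas} conjectured that there are none for $q>3$. This was refuted by Cossidente and Penttila~\cite{CP}, and further families have been found since (see for example~\cite{BGR2010,BLMX,KNS}).

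As a generalized quadrangle, $\mathrm{H}(3,q^2)$ is dual to the elliptic quadric $\mathrm{Q}^-(5,q)$ (see~\cite{PT}). A hemisystem thus corresponds to a \emph{$\frac{q+1}{2}$-ovoid} of $\mathrm{Q}^-(5,q)$, that is, a set of points meeting every line of the quadric in $(q+1)/2$ points. Call $X\in\bbF_{q^6}^\times$ \emph{singular} if
\[
\mathrm{Tr}_{\bbF_{q^3}/\bbF_q}\big(X^{q^3+1}\big)=0,
\]
and take the singular elements modulo $\bbF_q^\times$ as the points of $\mathrm{Q}^-(5,q)$. The subgroup $T$ of order $q^2-q+1$ in $\bbF_{q^6}^\times$ acts on them by multiplication, and is called a \emph{Singer type group}. In computations for small $q$, Bamberg, Giudici and Royle~\cite{BGR2013} found $T$-invariant hemisystems except when $q=13$ or $25$, and they raised the following question.

\begin{problem}\label{prob}
Does $\mathrm{H}(3,q^2)$ have a $T$-invariant hemisystem for every odd prime power $q\not\equiv1\pmod{12}$?
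\end{problem}

By evaluating Gauss sums, Bamberg, Lee, Momihara and Xiang~\cite{BLMX} obtained a partial answer.

\begin{proposition}\label{prop}
If $q\equiv3\pmod4$, then $\mathrm{Q}^-(5,q)$ has a $\frac{q+1}{2}$-ovoid invariant under the subgroup of order $(q^3+1)/4$ in $\bbF_{q^6}^\times$, and hence under $T$.
\end{proposition}

This leaves $q\equiv5$ and $q\equiv9\pmod{12}$, where to our knowledge only finitely many examples were known. We settle both cases.

Suppose that $q\not\equiv1\pmod3$. Let $K=\bbF_{q^2}$, and let $\eta$ be the quadratic character of $K$. Fix $\omega,g\in K$ and $\lambda\in\bbF_{q^6}^\times$ with
\[
\omega^2+\omega+1=0,\qquad g^{q+1}=-1,\qquad\lambda^{q^2}=\omega\lambda,
\]
and put $\delta=\omega-\omega^2$. Note that $\omega^q=\omega^{-1}$, and that $\omega=1$ in characteristic $3$. For a singular element $X$, write $N=X^{q^3+1}$ and $A=X^{1+q^2+q^4}$, and let
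\begin{equation}\label{eq:uw}
u=g\lambda^2\big(N^{q^2}-\omega^2N\big),\qquad w=\tfrac12\lambda^3\big(A+g^3A^q\big).
\end{equation}
Both $u$ and $w$ lie in $K$. Finally, let
\[
S(X)=\sum_{t\in K}\eta(t^3+\delta ut-2w),\qquad f_X(t)=t^4+2\delta ut^2-8wt+u^2.
\]

\begin{theorem}\label{main}
For every odd prime power $q\not\equiv1\pmod{12}$, the surface $\mathrm{H}(3,q^2)$ has a $T$-invariant hemisystem. More precisely, if $q\equiv5$ or $9\pmod{12}$, then the following hold:
\begin{enumerate}[{\rm(a)}]
\item for each singular $X$, the polynomial $f_X$ has a root in $K^\times$, and $\eta$ takes the same value $\eps(X)$ at all such roots;
\item if $q\equiv5\pmod{12}$, then $\eps(X)\equiv S(X)\pmod3$ when $t^3+\delta ut-2w$ has distinct roots, and $\eps(X)=-S(X)$ otherwise;
\item the singular elements $X$ with $\eps(X)=1$ form a $T$-invariant $\frac{q+1}{2}$-ovoid of $\mathrm{Q}^-(5,q)$.
\end{enumerate}
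\end{theorem}

We deduce Theorem~\ref{main} in Section~\ref{sec:proof} from Theorem~\ref{thm:const}, which says that $\eps$ has the same sum on all lines.

Theorem~\ref{main}(b) is reminiscent of an idea of Xia~\cite{Xia}, who studied cyclotomic difference sets and flag-transitive projective planes by reducing Gauss sums and Gauss periods modulo a prime above $3$. The sums themselves are out of reach, but their residues obey a system of polynomial equations together with a Frobenius symmetry. In~\cite{Xia} this yields obstructions to existence. Here a residue describes the object. We never evaluate $S(X)$. Its residue modulo $3$ is governed by the polynomial system~\eqref{eq:sys} below, and the Frobenius symmetry forces this system to have exactly one rational solution. The residue is therefore a sign. The system also makes sense in characteristic $3$, and this gives the case $q\equiv9\pmod{12}$.

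The proof that the signs are balanced on lines needs tools different from those of~\cite{BLMX,Xia}. It rests on the fact that Frobenius interchanges the two families of planes on an elliptic quadric, which we exploit through Radon transforms of sheaves in the style of Brylinski~\cite{Bry}. Lines tangent to a quadric surface, which are central in~\cite{CP}, reappear in Lemma~\ref{lem:tangent}.

\section{Preliminaries}

Let $k$ be the algebraic closure of $\bbF_q$. Subscripts $i$ and $j$ of coordinates are read modulo $3$.

\subsection{Perverse sheaves}

Fix a prime $r$ not dividing $q$. A \emph{complex} on a $k$-variety will be a bounded complex of $\overline{\bbQ}_r$-sheaves that comes from a mixed complex over some finite field. Its \emph{constituents} are the composition factors, over $k$, of its perverse cohomology sheaves. If $\calK$ is defined over $\bbF_q$, with Frobenius endomorphism $F$, then $t_\calK$ denotes its trace function on rational points. We use proper base change, the Grothendieck--Lefschetz trace formula, and the following facts from~\cite[Chapters~4 and~5]{BBD}.
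\begin{enumerate}[{\rm(P1)}]
\item Up to a shift, pullback along a smooth surjection with connected fibres takes simple perverse sheaves to simple perverse sheaves. Direct image along a finite morphism preserves perversity and commutes with intermediate extension.
\item On an irreducible variety, let $\rho$ be a composition factor of a cohomology sheaf of $\calK$ at the generic point. Then the intermediate extension $\IC(\rho)$ is a constituent of $\calK$.
\item (Decomposition theorem) The direct image of a simple perverse sheaf along a proper morphism is, over $k$, a direct sum of shifts of simple perverse sheaves.
\end{enumerate}

A form $\Phi$ of even degree on a projective variety defines the double cover $s^2=\Phi$ of the open set $\Phi\neq0$, and thereby a local system of rank one, the \emph{Kummer sheaf} of $\Phi$. If $\Phi$ is defined over $\bbF_q$, then the trace function of this sheaf is the quadratic character of $\bbF_q$ evaluated at $\Phi$.

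\begin{lemma}\label{lem:stable}
Let $\calK$ be a complex defined over $\bbF_q$. Then $t_\calK$ is an integral combination of trace functions of perverse sheaves defined over $\bbF_q$, each of which is over $k$ a direct sum of copies of one constituent $\calG$ of $\calK$ with $F^*\calG\cong\calG$.
\end{lemma}

\begin{proof}
Since traces are additive, we may assume that $\calK$ is perverse and simple over $\bbF_q$. Its socle over $k$ is stable under $F$. Hence $\calK$ is semisimple over $k$, and $F$ permutes its isotypic components transitively. If there is more than one component, then $t_\calK=0$.
\end{proof}

\subsection{The Klein quadric}

Let $Q\subset\bbP^5$ be the quadric $x_0y_0+x_1y_1+x_2y_2=0$. We identify $Q$ with the variety of lines of $\bbP^3$. If $\bbP^3$ has coordinates $(\xi;\xi_0,\xi_1,\xi_2)$, then the line through $(1;v)$ and $(0;x)$ corresponds to $(x,y)$ with $y=v\times x$. We give $Q$ the Frobenius endomorphism
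\begin{equation}\label{eq:F}
F\colon\quad x_i\mapsto-gy_{i+1}^q,\qquad y_i\mapsto gx_{i+1}^q.
\end{equation}
The vectors fixed by $F$ are those of the form
\begin{equation}\label{eq:fixed}
x_i=X^{q^{2i}},\qquad y_i=gx_i^{q^3}\qquad(X\in\bbF_{q^6}),
\end{equation}
and for them $\sum_ix_iy_i=g\,\mathrm{Tr}_{\bbF_{q^3}/\bbF_q}(X^{q^3+1})$. So the rational points and lines of $Q$ are the points and lines of $\mathrm{Q}^-(5,q)$.

For a complex $\calA$ on $\bbP^3$, let $\sfX\calA$ be the complex on $Q$ obtained by pulling $\calA$ back to the variety of incident point-line pairs and pushing forward to $Q$. Its stalk at a line $\Lambda$ is $R\Gamma(\Lambda,\calA)$. Call a simple perverse sheaf on $Q$ \emph{admissible} if it is a constituent of some $\sfX\calA$.

\begin{lemma}\label{lem:lines}
Let $\calK$ be a complex on $Q$ defined over $\bbF_q$ with respect to $F$. Suppose that each constituent $\calG$ of $\calK$ with $F^*\calG\cong\calG$ is admissible. Then $t_\calK$ has the same sum on all lines of $\mathrm{Q}^-(5,q)$.
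\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable} we may assume that $\calK$ is over $k$ a direct sum of copies of an admissible sheaf $\calG$. As $\sfX$ is a triangulated functor, $\calG$ is a constituent of $\sfX\calA$ for some simple perverse sheaf $\calA$. By (P1) and (P3), a shift of $\calG$ is a direct summand of $\sfX\calA$.

A line on $Q$ is a pencil $\{\Lambda:P\in\Lambda\subset\Pi\}$, where $P$ is a point of $\bbP^3$ and $\Pi$ is a plane through $P$. Let $W$ be the variety of these pairs $(P,\Pi)$, with projections $\pi_1$ to $\bbP^3$ and $\pi_2$ to the dual space. Let $\sfR$ be the functor from complexes on $Q$ to complexes on $W$ given by the incidence of points and lines of $Q$. By the trace formula, the values of $t_{\sfR\calK}$ are the line sums of $t_\calK$.

For fixed $(P,\Pi)$, the pairs $(P',\Lambda)$ with $P'\in\Lambda$ and $P\in\Lambda\subset\Pi$ form the blow-up of $\Pi$ at $P$. This is the union of $\Pi\setminus\{P\}$ and a projective line lying over $P$. Performing this excision in the family over $W$, we see that $\sfR\sfX\calA$ is built by distinguished triangles from shifts of $\pi_1^*\calA$ and $\pi_2^*\calA'$, where $\calA'$ has stalk $R\Gamma(\Pi,\calA)$ at $\Pi$. By (P1), each constituent of $\sfR\sfX\calA$ is a pullback along $\pi_1$ or along $\pi_2$. The same then holds for $\sfR\calG$, and hence for $\sfR\calK$.

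The map $F$ interchanges the disjoint planes $x=0$ and $y=0$, and so it interchanges the two families of planes on $Q$. Thus $\pi_1F$ factors through $\pi_2$, and $\pi_2F$ factors through $\pi_1$. An $F$-stable constituent of $\sfR\calK$ is therefore a pullback along both maps, and each of its cohomology sheaves has the form $\pi_1^*\calB_1\cong\pi_2^*\calB_2$.

We claim that such a sheaf is constant. Take a line $\Lambda_0\subset\bbP^3$ and a point $P_0\in\Lambda_0$, and let $C$ be the pencil of planes containing $\Lambda_0$. The curve $\{P_0\}\times C$ lies in a fibre of $\pi_1$, so $\calB_2$ is constant on $C$. Hence the pullback of $\calB_1$ to $\pi_2^{-1}(C)$ is constant. The map $\pi_2^{-1}(C)\to\bbP^3$ is the blow-up along $\Lambda_0$, which is proper with connected fibres. It follows that $\calB_1$ is constant, as claimed.

All $F$-stable constituents of $\sfR\calK$ are thus shifts of the constant sheaf. By Lemma~\ref{lem:stable}, the function $t_{\sfR\calK}$ is constant.
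\end{proof}

\section{The residue modulo $3$ and its line sums}

In this section $q$ is any odd prime power with $q\not\equiv1\pmod3$. On the cone over $Q$, put
\begin{gather*}
n_i=x_iy_i,\qquad A=x_0x_1x_2,\qquad B=y_0y_1y_2,\\
U=\frac{A+B}2,\qquad V=\frac{A-B}2,\qquad u=\lambda^2(n_1-\omega^2n_0),\qquad w=\lambda^3U.
\end{gather*}
At the vectors~\eqref{eq:fixed}, these $u$ and $w$ agree with~\eqref{eq:uw}. Let $Q^\circ\subset Q$ be the open set $UV\neq0$. It contains every rational point, because there $A\neq0$ and $B^{q+1}=-A^{q+1}$.

Let $Y\subset\bbP^{11}$ be the variety of points $(x,y,a,b)$ such that $(x,y)\in Q^\circ$ and
\begin{equation}\label{eq:sys}
\begin{cases}
\omega^ja_i^2-\omega^{-i}b_j^2=n_{i+j},\quad i,j=0,1,2\\
a_0a_1a_2=U\\
b_0b_1b_2=V.
\end{cases}
\end{equation}
Let $\widehat Y$ be the cone over $Y$, and let $\pi\colon Y\to Q^\circ$ be the projection.

Write $c=b_0^2$. The equations in the first line of~\eqref{eq:sys} with $i=0$ or $j=0$ say that
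\begin{equation}\label{eq:ab}
a_i^2=n_i+\omega^{-i}c,\qquad b_j^2=\omega^j(n_0+c)-n_j.
\end{equation}
We shall need several identities among these expressions. Each is an identity in $n_0,n_1,c$ with coefficients in the Eisenstein integers, so it suffices to check it in characteristic $0$. There we may substitute
\begin{equation}\label{eq:param}
n_i=\omega^iz+\omega^{-i}z',\qquad a_i^2=\omega^iz+\omega^{-i}z'',\qquad b_j^2=\omega^jz''-\omega^{-j}z',
\end{equation}
where $z''=z'+c$. In this way one sees that~\eqref{eq:ab} implies all nine equations in the first line of~\eqref{eq:sys}, as well as
\begin{equation}\label{eq:ids}
\sum_ia_i^2=\sum_jb_j^2=0,\qquad\prod_ia_i^2-\prod_jb_j^2=n_0n_1n_2=U^2-V^2.
\end{equation}

Let $G_0$ be the group of order $16$ that changes the signs of an even number of the $a_i$ and of an even number of the $b_j$. Let $G$ be the group of order $48$ generated by $G_0$ and
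\[
\tau\colon\quad a_i\mapsto\omega a_{i+1},\qquad b_j\mapsto\omega b_{j-1}.
\]
Extend~\eqref{eq:F} by
\[
F\colon\quad a_i\mapsto g\omega b_{i-1}^q,\qquad b_j\mapsto-g\omega^2a_{j-1}^q.
\]
The group $G$ preserves~\eqref{eq:sys}. So does $F$, since it replaces $n_i$, $U$ and $V$ by $-g^2n_{i+1}^q$, $g^3V^q$ and $-g^3U^q$, while $\omega^q=\omega^{-1}$.

\begin{lemma}\label{lem:cover}
The following hold:
\begin{enumerate}[{\rm(a)}]
\item $Y$ is smooth, $\pi$ is finite, flat and generically \'etale of degree $48$, and the fibres of $\pi$ are the $G$-orbits;
\item $F\tau=\tau^{-1}F$, and exactly one rational point of $Y$ lies over each rational point of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C(t)=\prod_i(n_i+\omega^{-i}t)-U^2$, which is a monic cubic. Let $\widehat Z$ be the scheme of triples $(x,y,c)$ with $(x,y)$ in the cone over $Q^\circ$ and $C(c)=0$. The vector field $x_0\partial/\partial x_0-y_0\partial/\partial y_0$ is tangent to the cone and takes $C(c)$ to $-2UV\neq0$. Hence $\widehat Z$ is smooth. By~\eqref{eq:ab} and~\eqref{eq:ids}, $\widehat Y$ is obtained from $\widehat Z$ by adjoining the square roots $a_0,a_1,b_0,b_1$ of four units. Thus $\widehat Y\to\widehat Z$ is an \'etale $G_0$-cover.

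The derivative $C'(t)$ is nonzero and does not involve $U$, which is algebraically independent of $n_0$ and $n_1$. So $C$ is generically separable. On $\widehat Y$ we have $C(t)=\prod_j(t-\omega^jb_j^2)$ by~\eqref{eq:param}, and the powers of $\tau$ take $c=b_0^2$ to these three roots. This proves part~(a).

The relation $F\tau=\tau^{-1}F$ is immediate from the definitions. Moreover, $F$ normalizes $G_0$, and $F^2$ permutes cyclically the three nontrivial sign changes of the $a_i$, and likewise those of the $b_j$. Hence the automorphism $\sigma$ of $G$ defined by $F\gamma=\gamma^\sigma F$ fixes only the identity. It follows that $\gamma\mapsto\gamma^{-1}\gamma^\sigma$ is a bijection on $G$ and on every $\sigma$-stable subgroup.

We now argue as for Lang's theorem. Let $P\in Y$ lie over a rational point. Then $FP=(\gamma^\sigma)^{-1}\gamma P$ for some $\gamma\in G$, and $\gamma P$ is rational. If $P$ and $\gamma P$ are both rational, then $\gamma^{-1}\gamma^\sigma$ lies in the stabilizer of $P$. This stabilizer is $\sigma$-stable, so it contains $\gamma$. This proves part~(b).
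\end{proof}

For a polynomial function $\phi$ on $\widehat Y$, define $\phi^*$ by $\phi^*\circ F=\phi^q$. The functions defined over $\bbF_q$ are those with $\phi^*=\phi$. Put
\[
h=\lambda(a_0+\omega a_1+\omega^2a_2),\qquad L=hh^*.
\]
Then $h^*$ is a nonzero constant multiple of $\sum_j\omega^{-j}b_j$. Since $F^2$ acts by $x_i\mapsto x_{i+2}^{q^2}$, $y_i\mapsto y_{i+2}^{q^2}$ and $a_i\mapsto\omega^2a_{i+1}^{q^2}$, we have $h^{**}=h$, $u^{**}=u$ and $w^{**}=w$. In particular, the quadratic form $L$ is defined over $\bbF_q$.

\begin{lemma}\label{lem:sign}
The Kummer sheaf of $L$ extends to a local system $\calL$ on $Y$. For each singular $X$, the polynomial $f_X$ has a root in $K^\times$, and the value of $\eta$ at any such root equals the value of $t_\calL$ at the rational point of $Y$ over $X$.
\end{lemma}

\begin{proof}
In the notation of~\eqref{eq:param}, we have $(\omega^ia_i)^2=z+\omega^iz''$ and $n_1-\omega^2n_0=\delta z$. Euler's solution of the quartic therefore gives
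\begin{equation}\label{eq:euler}
t^4+2\delta ut^2-8wt+u^2=\prod\big(t-\lambda(\pm a_0\pm\omega a_1\pm\omega^2a_2)\big),
\end{equation}
where the product is over the choices with an even number of minus signs. In particular, $hm=-u^2$ with $m=h^3+2\delta uh-8w$. As $w\neq0$ on $Y$, the functions $h$ and $m$ have no common zero. So $h$ is locally a unit times a square, and so is $h^*$. This gives the extension $\calL$. Since $L\cdot mm^*=(uu^*)^2$, the sheaf $\calL$ is the Kummer sheaf of $mm^*$ wherever $mm^*\neq0$.

Consider the $F$-fixed vector of $\widehat Y$ over $X$. There $L=h^{q+1}$ and $mm^*=m^{q+1}$. Hence $t_\calL=\eta(h)$ if $h\neq0$, and $t_\calL=\eta(-8w)=\eta(w)$ if $h=0$. The map $t\mapsto t^{q^2}$ permutes the three elements $\lambda\omega^ia_i$ cyclically. It thus fixes the root $h$ in~\eqref{eq:euler} and permutes the other three roots cyclically.

Suppose that $u\neq0$. Then $h\in K^\times$. Any other root $t\in K$ is a triple root, so that $ht^3=u^2$ and $\eta(t)=\eta(h)$. Now suppose that $u=0$. Then $\omega^2=N^{q^2-1}\in\bbF_{q^3}$, which is possible only in characteristic $3$. In this case $f_X=t(t^3+w)$ has exactly one nonzero root $t$. It lies in $K$, and $\eta(t)=\eta(w)$. This is the value of $t_\calL$ whether $h=t$ or $h=0$.
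\end{proof}

By Lemma~\ref{lem:sign}, the sign $\eps(X)$ of Theorem~\ref{main}(a) is defined. We next identify it with the residue of $S(X)$.

\begin{lemma}\label{lem:mod3}
Suppose that $q\equiv2\pmod3$, and let $E(t)=t^3+\delta ut-2w$. If $E$ has distinct roots, then $S(X)\equiv\eps(X)\pmod3$. Otherwise $S(X)=-\eps(X)$.
\end{lemma}

\begin{proof}
Since $\delta^2=-3$, we have
\begin{equation}\label{eq:div}
3f_X(t)=12tE(t)-E'(t)^2.
\end{equation}
Assume first that $E$ has distinct roots. Then~\eqref{eq:div} is the $3$-division polynomial of the elliptic curve $s^2=E(t)$. Let $t_0\in K^\times$ be one of its roots. By~\eqref{eq:div} we have $\eta(E(t_0))=\eta(t_0)=\eps(X)$. So the curve has a $K$-rational point of order $3$ if $\eps(X)=1$, and its quadratic twist has one if $\eps(X)=-1$. In either case $3$ divides $q^2+1+\eps(X)S(X)$, which gives the congruence.

If $E$ has a repeated root $t_0$, then $t_0\in K$ and $E(t)=(t-t_0)^2(t+2t_0)$. Here $t_0\neq0$ because $w\neq0$, and $f_X(t_0)=0$ by~\eqref{eq:div}. Therefore $S(X)=-\eta(3t_0)=-\eps(X)$.
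\end{proof}

To study the cover $\pi$ over $k$, we introduce the functions
\[
\alpha_i=\omega^i(a_i+b_{-i}),\qquad\beta_i=\omega^i(a_i-b_{-i}),\qquad s_i=\alpha_i^2,\qquad\mu=\alpha_0\alpha_1\alpha_2.
\]
From~\eqref{eq:param} we get
\begin{equation}\label{eq:alpha}
\alpha_i\beta_i=n_0,\qquad\sum_i(\alpha_i^2+\beta_i^2)=2\delta(n_2-n_1),\qquad\sum_i\omega^i(\alpha_i^2+\beta_i^2)=0.
\end{equation}
Let $e_1=\sum_is_i$ and $e_2=\sum_is_{i+1}s_{i+2}$. Expanding $8U=\prod_i(\alpha_i+\beta_i)$ and $8V=\prod_i(\alpha_i-\beta_i)$, and using $\beta_i=n_0/\alpha_i$, we obtain
\begin{equation}\label{eq:AB}
4A=\mu+\frac{n_0^2e_1}{\mu},\qquad\frac{4B}{n_0}=\frac{n_0^2+e_2}{\mu},\qquad2\delta(n_2-n_1)=e_1+\frac{n_0^2e_2}{\mu^2}.
\end{equation}
The last equation of~\eqref{eq:alpha} becomes
\begin{equation}\label{eq:HM}
Mn_0^2=-H\mu^2,\qquad\text{where}\quad H=\sum_i\omega^is_i,\quad M=\sum_i\omega^is_{i+1}s_{i+2}.
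\end{equation}

\begin{lemma}\label{lem:galois}
The following hold:
\begin{enumerate}[{\rm(a)}]
\item $Y$ is irreducible, and $\alpha_0,\alpha_1,\alpha_2$ are algebraically independent on $\widehat Y$;
\item $H$, $M$ and $L$ represent the same nontrivial square class in $k(\widehat Y)$;
\item the field $\Omega=k(Y)\big(\sqrt{L/x_0^2}\,\big)$ is Galois of degree $96$ over $k(Q)$, and the preimage of $G_0$ in $\widetilde G=\Gal(\Omega/k(Q))$ is the extraspecial group $Q_8\circ Q_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}(a), each component of $\widehat Y$ has dimension $5$ and meets the open set $n_0A\neq0$. On this set all coordinates are regular expressions in $\alpha_0,\alpha_1,\alpha_2,n_0,x_0,x_1$. Indeed, one recovers in turn $\beta_i=n_0/\alpha_i$, then $a$ and $b$, then the $n_i$ and $A$, and finally $x_2=A/(x_0x_1)$ and $y_i=n_i/x_i$. So this open set embeds in the $5$-dimensional hypersurface~\eqref{eq:HM}. In $k[\alpha_0,\alpha_1,\alpha_2]$ the quadratic form $H$ is irreducible, and setting $\alpha_0=0$ shows that it does not divide $M$. No $\alpha_i$ divides $M$ either. Hence the hypersurface is irreducible by Eisenstein's criterion, and part~(a) follows.

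The field $k(\widehat Y)$ is purely transcendental over $k(\alpha_0,\alpha_1,\alpha_2)(\sqrt{H/M})$. Neither $H$ nor $M=(\omega^2s_1+\omega s_2)\alpha_0^2+s_1s_2$ is a square in $k(\alpha_0,\alpha_1,\alpha_2)$. So they give the same nontrivial square class in $k(\widehat Y)$. By~\eqref{eq:ids}, the vectors $\mathbf a=(a_i)$, $\mathbf b=(b_{-i})$ and $\mathbf o=(\omega^i)$ are isotropic for the dot product, and $H=2\,\mathbf a\cdot\mathbf b$. Their Gram determinant gives
\[
\det(\mathbf a,\mathbf b,\mathbf o)^2=H\,(\mathbf a\cdot\mathbf o)(\mathbf b\cdot\mathbf o).
\]
The right-hand side is a nonzero constant multiple of $HL$. This proves part~(b).

Parametrize the cone of isotropic vectors by three binary quadratic forms, and let $v$ and $v'$ be the parameters of $\mathbf a$ and $\mathbf b$, each defined up to sign. As $\mathbf o$ is isotropic, $\mathbf a\cdot\mathbf o$ and $\mathbf b\cdot\mathbf o$ are squares of linear forms in $v$ and $v'$ respectively. Hence $\Omega$ is generated over $k(Y)$ by the coordinates of $(v\otimes v')/x_0$. Each element of $G=\Gal(k(Y)/k(Q))$ acts on $\mathbf a$ and $\mathbf b$ by similitudes, and so lifts to linear maps of $v$ and $v'$. Thus $\Omega/k(Q)$ is Galois. The even sign changes in $\mathrm{SO}_3$ lift to the quaternion group $Q_8\subset\mathrm{SL}_2$, and $Q_8\times Q_8$ acts on $v\otimes v'$ through $Q_8\circ Q_8$. This proves part~(c).
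\end{proof}

Let $\zeta$ be the generator of $\Gal(\Omega/k(Y))$. It is central in $\widetilde G$.

\begin{lemma}\label{lem:tangent}
There is an irreducible representation $\rho$ of $\widetilde G$ by signed permutation matrices of size $4$ such that $\rho(\zeta)=-1$ and $\IC(\rho)$ is admissible.
\end{lemma}

\begin{proof}
For $\kappa\neq0$, consider the quadratic form
\[
\Phi_\kappa=\kappa^3\xi_1\xi_2+(\xi_0-\omega\kappa\xi)(\xi_0+\omega^2\kappa\xi)
\]
on $\bbP^3$. Let $\calA$ be the direct image with compact support, along the projection to $\bbP^3$, of the Kummer sheaf of $\Phi_\kappa$ on the open set $\Phi_\kappa\neq0$ of $\bbP^3\times\mathbb G_m$. We compute $\sfX\calA$ at the generic line $\Lambda$.

If $l_1,\dots,l_4$ are binary linear forms and $[\,\cdot,\cdot\,]$ denotes the determinant, then $dl_1l_2+l_3l_4$ has discriminant
\[
d^2[l_1,l_2]^2+[l_3,l_4]^2-2d\big([l_1,l_3][l_2,l_4]+[l_1,l_4][l_2,l_3]\big).
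\]
On $\Lambda$ we have $[\xi,\xi_i]=x_i$ and $[\xi_{i+1},\xi_{i+2}]=y_i$. So the restriction of $\Phi_\kappa$ to $\Lambda$ has discriminant $\kappa^2R(\kappa)$, where
\[
R(\kappa)=y_0^2\kappa^4+4x_1x_2\kappa^3+2\delta(n_2-n_1)\kappa^2+4y_1y_2\kappa+x_0^2.
\]
Put $\kappa=x_0t$. By~\eqref{eq:AB},
\begin{align*}
\frac{R(x_0t)}{x_0^2}&=n_0^2t^4+4At^3+2\delta(n_2-n_1)t^2+\frac{4B}{n_0}t+1\\
&=\Big(1+\frac{n_0^2t}{\mu}\Big)\prod_i\Big(1+\frac{\mu t}{s_i}\Big).
\end{align*}
The three roots $t=-s_i/\mu$ are distinct. The element of $G_0$ that interchanges $\alpha_j$ and $\beta_j$ for both $j\neq i$ takes $-s_i/\mu$ to the fourth root $-\mu/n_0^2$. Thus the $2$-group $G_0$ is transitive on the roots, and so $R$ has four distinct nonzero roots, all in $k(Y)$.

The value of $\Phi_\kappa$ at the point $(0;x/x_0)$ of $\Lambda$ is $D_\kappa=1+At^3$. Since $He_1=\sum_i\omega^is_i^2-M$, equations~\eqref{eq:AB} and~\eqref{eq:HM} give
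\[
4A=\frac{\mu}{M}\Big(2M-\sum_i\omega^is_i^2\Big).
\]
Also $s_0^2\sum_i\omega^is_i^2=s_0^4+(M-s_1s_2)^2-2s_0^2s_1s_2$. At the root $t=-s_0/\mu$ we therefore find
\[
D_\kappa=1-\frac{s_0^2\big(2M-\sum_i\omega^is_i^2\big)}{4s_1s_2M}=\frac{(M+s_1s_2-s_0^2)^2}{4s_1s_2M}.
\]
By Lemma~\ref{lem:galois}, this is nonzero and $k(Y)(\sqrt{D_\kappa})=\Omega$. Since $\Omega/k(Q)$ is Galois, the same holds at all four roots.

If $R(\kappa)\neq0$, then $\Phi_\kappa$ has two simple zeros on $\Lambda$, and its Kummer sheaf has no cohomology with compact support on their complement. If $R(\kappa)=0$, then $\Phi_\kappa$ restricts to $D_\kappa$ times the square of a linear form. The cohomology with compact support is then one-dimensional and lies in degree $2$, and the Galois group of $k(Q)(\kappa)$ acts on it as on $\sqrt{D_\kappa}$. Hence $\sfX\calA$ is generically concentrated in degree $2$. It is given there by the signed permutation representation $\rho$ coming from the eight pairs $(\kappa,\pm\sqrt{D_\kappa})$ with $R(\kappa)=0$.

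This representation factors through $\widetilde G$, and $\rho(\zeta)=-1$. The group $Q_8\circ Q_8$ has only one irreducible representation that is nontrivial on its centre, and that representation has degree $4$. So $\rho$ is irreducible already on $Q_8\circ Q_8$. By (P2), the sheaf $\IC(\rho)$ is admissible.
\end{proof}

\begin{theorem}\label{thm:const}
Let $q$ be an odd prime power with $q\not\equiv1\pmod3$. Then $\eps$ is a function on the points of $\mathrm{Q}^-(5,q)$, and it has the same sum on all lines.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}(a) and (P1), the complex $\pi_*\calL[4]$ is perverse on $Q^\circ$ and is the intermediate extension of its restriction to a dense open set. Let $\calK$ be its intermediate extension to $Q$. It is defined over $\bbF_q$. As all rational points lie in $Q^\circ$, Lemmas~\ref{lem:cover}(b) and~\ref{lem:sign} show that $t_\calK=\eps$.

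At the generic point over $k$, the sheaf $\pi_*\calL$ is the representation of $\widetilde G$ induced from the nontrivial character of $\langle\zeta\rangle$. Let $\chi$ be a nontrivial character of $G/G_0\cong\bbZ/3\bbZ$. On the normal subgroup $Q_8\circ Q_8$ of index $3$, the representation $\rho$ restricts to the only irreducible representation with $\zeta\mapsto-1$. By Clifford theory, the constituents of $\calK$ are therefore
\[
\IC(\rho),\qquad\IC(\rho\chi),\qquad\IC(\rho\chi^{-1}).
\]
We have $\det(\rho\chi^j)=\det(\rho)\chi^j$ and $\det(\rho)^2=1$. So the three are distinct, and $\rho$ is the only one whose determinant has order at most $2$. Now $F^*$ permutes them, and hence fixes $\IC(\rho)$. Since $F\tau=\tau^{-1}F$, we have $F^*\chi=\chi^{-1}$, so $F^*$ interchanges the other two. The theorem follows from Lemmas~\ref{lem:tangent} and~\ref{lem:lines}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

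It remains to find the common value of the line sums. This is the only place where the residue of $q$ modulo $4$ matters.

\begin{lemma}\label{lem:flip}
Suppose that $q\equiv5$ or $9\pmod{12}$, and let $\theta\in K^\times$ satisfy $\theta^q=-\theta$. Then $X\mapsto\theta gX^{q^3}$ induces a collineation of $\mathrm{Q}^-(5,q)$ that takes $\eps$ to $-\eps$.
\end{lemma}

\begin{proof}
The map is $\bbF_q$-linear, and in the coordinates~\eqref{eq:fixed} it is $(x,y)\mapsto(\theta y,\theta x)$. So it preserves the quadric and replaces $(u,w)$ by $(\theta^2u,\theta^3w)$. The roots of $f_X$ are thereby multiplied by $\theta$. As $q\equiv1\pmod4$, we have
\[
\eta(\theta)=\big(\theta^{q-1}\big)^{(q+1)/2}=(-1)^{(q+1)/2}=-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
If $q\equiv3\pmod4$, then Proposition~\ref{prop} gives the required hemisystem. Assume that $q\equiv5$ or $9\pmod{12}$. Parts~(a) and~(b) follow from Lemmas~\ref{lem:sign} and~\ref{lem:mod3}.

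By Theorem~\ref{thm:const}, the function $\eps$ has the same sum on all lines. By Lemma~\ref{lem:flip}, this sum equals its own negative and so is $0$. Thus each line has exactly $(q+1)/2$ points with $\eps=1$. Finally, $q^2-q+1$ divides both $q^3+1$ and $1+q^2+q^4$. Multiplying $X$ by an element of $T$ therefore changes neither $N$ nor $A$, and so leaves $f_X$ unchanged. This proves part~(c), and duality gives the hemisystem.
\end{proof}

\section{Discussion on the theorems}

The set $D$ of singular elements with $\eps=1$ is invariant under $T\bbF_q^\times$. It is thus a union of cyclotomic classes of order $(q+1)(q^2+q+1)$ in $\bbF_{q^6}$. By the standard argument, it yields a strongly regular Cayley graph of negative Latin square type.

\begin{corollary}
Let $q\equiv5$ or $9\pmod{12}$, and let $d=(q^2-1)/2$. Then $D$ is a partial difference set in the additive group of $\bbF_{q^6}$ with parameters
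\[
\big(q^6,\ d(q^3+1),\ d^2+3d-q^3,\ d^2+d\big).
\]
\end{corollary}

\begin{proof}
Put $m=(q+1)/2$. The $m$-ovoid has $m(q^3+1)$ points. Counting along the lines of the quadric contained in a hyperplane shows that the hyperplane contains $m(q^2+1)-q^2$ of these points if it is tangent at one of them, and $m(q^2+1)$ otherwise. Hence every nontrivial additive character has sum $d-q^3$ or $d$ on $D$, and the parameters follow.
\end{proof}

Theorem~\ref{thm:const} also covers $q\equiv3$ and $q\equiv11\pmod{12}$. By Segre's theorem, $\eps$ is then either constant or defines a hemisystem. Lemma~\ref{lem:flip} does not apply to these $q$, and we have not needed to decide between the two alternatives.

The hypothesis $q\not\equiv1\pmod3$ enters through $\omega^q=\omega^{-1}$. This relation makes $F$ preserve the system~\eqref{eq:sys} and invert $\tau$. It accounts both for the uniqueness of the rational solution and for the disappearance of $\IC(\rho\chi^{\pm1})$ from the trace function. Our arguments give no information when $q\equiv1\pmod{12}$, a case that Problem~\ref{prob} excludes. The computations of~\cite{BGR2013} for $q=13$ and $q=25$ suggest the following converse to Theorem~\ref{main}, which we leave open.

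\begin{conjecture}
If $q\equiv1\pmod{12}$, then $\mathrm{H}(3,q^2)$ has no $T$-invariant hemisystem.
\end{conjecture}

\end{document}
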